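\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\Hs}{H^{str}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
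\newcommand{\dotimes}{\otimes\dots\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Kitaev's Model for Arbitrary Hopf Algebras]{Kitaev's Lattice Model for
Arbitrary Finite-Dimensional Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define Kitaev's lattice model for every finite-dimensional Hopf algebra over
any field, and prove that its protected space is canonically dual to the space
of admissible stringnets. Neither semisimplicity nor a pivotal element or pair
in involution is needed, and excitations may occupy arbitrary sites. For a
spherical Hopf algebra, the ground space is dual to the state space of the
non-semisimple Turaev--Viro TQFT. We also compute the protected space in terms
of the Drinfeld double, and show that operators supported in a disk cannot act
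on it except by scalars.
\end{abstract}
\maketitle

\section*{Introduction}
Kitaev's lattice model \cite{Kit} attaches a quantum code to a finite group and
a cell decomposition of a surface. It was extended to semisimple Hopf algebras
in \cite{BMCA}. Balsam and Kirillov \cite[Theorems 4.1 and 6.1]{BK} determined
the resulting code: for a complex semisimple Hopf algebra $R$ and excitations at
pairwise disjoint sites, the protected space is the Turaev--Viro space of
$\Rep R$, or equivalently its stringnet space \cite{LW,Kir}.

Both sides of this isomorphism have since been studied without semisimplicity.
On the topological side, stringnets are replaced by the admissible skein modules
of \cite{CGP}. For a spherical finite tensor category these are the state spaces
of a non-compact TQFT generalizing that of Turaev and Viro \cite{CGPV}, and they
reproduce Lyubashenko's mapping class group representations \cite{Ly} for the
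Drinfeld center \cite{MSWY}. Stringnets for non-pivotal categories were defined
on framed surfaces in \cite{KST}, and on surfaces with singular foliations in
\cite{HSS}. Fuchs, Schaumann and Schweigert \cite{FSS} constructed a framed
modular functor from any finite tensor category by a categorical state sum with a
flatness condition.

On the lattice side, Meusburger and Vo\ss{} \cite{MV} treated pivotal Hopf
algebras on one-vertex graphs, and Hirmer and Meusburger \cite{HM} treated
involutive ones on all graphs. The most general result known to us is due to
Halbig and Kr\"ahmer \cite{HK}. They define a protected space as a bitensor
product, for graphs whose vertices are matched with their faces, and prove its
topological invariance when $R$ has a pair in involution. Not every Hopf algebra
has such a pair \cite{Ha}. To our knowledge, no non-semisimple Kitaev space has
been identified with a stringnet space or with the state space of a TQFT.

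In this paper we make such an identification with no hypothesis on $R$ beyond
finite dimensionality. We keep one copy of $R$ on each edge and define the
protected space $\M$ by one linear condition for each vertex and each plaquette.
The square of the antipode is controlled by a vector field $\xi$ whose zeros are
treated as excitations. The main result, Theorem~\ref{t:main}, is a canonical
isomorphism
$$
\M(\Si,\De,\YY)\cong\Hs(\Si,\xi,\YY)^*
$$
for every field, every cell decomposition $\De$, and all excitations $\YY$ at
arbitrary sites. For pivotal $R$ the vector field drops out, and the ground space
is dual to the admissible skein module (Corollary~\ref{c:pivotal}). For every
$R$, a suitable $\xi$ makes $\M$ the space of conformal blocks of the Drinfeld
double (Theorem~\ref{t:blocks}). Finally, a state in $\M$ can be reconstructed
from the edges outside a disk (Theorem~\ref{t:protect}).

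Several ideas are borrowed. The comparison through the dual cell decomposition
follows \cite{BK,Kir}. The use of framings to control $S^2$ goes back to
Kuperberg \cite{Ku}, and our plaquette condition is a Hopf algebra counterpart of
the flatness condition of \cite{FSS}. Spreading a projective strand over the
surface is a familiar device in admissible skein theory \cite{CGPV,RST}.

There are also things we do not prove. The terms of our Hamiltonian are local,
but we do not claim that they commute or that there is a spectral gap. Our
protected space is defined differently from those of \cite{MV,HM,HK}, and we do
not compare it with them.

\section{Hopf Algebras}\label{s:hopf}
\subsection{Basic definitions}
Let $R$ be a finite-dimensional Hopf algebra over a field $\kk$, with counit
$\eps$ and antipode $S$. Coproducts are written $r'\otimes r''$ or
$r^{(1)}\dotimes r^{(m)}$. All modules are finite-dimensional. We use the
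following standard facts \cite{Ra2}: $S$ is bijective; $R$ is a Frobenius
algebra, so projective and injective modules coincide; duals of free modules are
free; and the tensor product of a free (projective) module with any module is
free (projective).

For a module $X$ and $m\in\ZZ$, let $X^{[m]}$ be the space $X$ with $r$ acting by
$S^m(r)$ if $m$ is even, and the space $X^*$ with $r$ acting by the transpose of
$S^m(r)$ if $m$ is odd. Then $(X^{[m]})^{[m']}=X^{[m+m']}$, and for odd $m$ we
have $(X\otimes W)^{[m]}=W^{[m]}\otimes X^{[m]}$. The canonical element of
$X\otimes X^{[1]}$ and the evaluation pairing on $X\otimes X^{[-1]}$ are
invariant. A functional $\ph$ on $X\otimes W$ is invariant if and only if
$\ph(ru\otimes w)=\ph(u\otimes S(r)w)$ for all $r,u,w$. Hence exchanging the
factors gives
\begin{equation}\label{e:cyclic}
\Hom_R(X\otimes W,\kk)=\Hom_R(W\otimes X^{[-2]},\kk).
\end{equation}

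\subsection{Integrals}
Fix a nonzero right integral $\La\in R$, so $\La r=\eps(r)\La$. The tensor
$\La'\otimes\La''$ is nondegenerate, and there are a unique character $\al$ of
$R$ and a unique grouplike element $a\in R$ with
\begin{equation}\label{e:radford}
r\La=\al(r)\La,\qquad \La'\otimes\La''=aS^{-2}(\La'')\otimes\La'.
\end{equation}
The second formula is \cite[Theorem 3]{Ra1} applied to $R^{op}$. By uniqueness,
$\al$ and $a$ are fixed by all Hopf automorphisms, so they commute with all
characters and all grouplike elements respectively. The antipode axiom gives
\begin{equation}\label{e:slide}
\La'\otimes\La''r=\La'S^{-1}(r)\otimes\La'',\qquad
r\La'\otimes\La''=\al(r')\La'\otimes S^{-1}(r'')\La''.
\end{equation}
Put $X^\al=\{u\in X\mid ru=\al(r)u\text{ for all }r\}$. The next lemma is a form
of the twisted modified trace of \cite{GKP}.

\begin{lemma}\label{l:pairing}
Let $X$ be projective.
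\begin{enumerate}
\item $X^\al=\La X$, and $\langle\ph,\La u\rangle=\ph(u)$ defines a perfect
pairing of $\Hom_R(X,\kk)$ with $X^\al$. For a morphism $f$ of projective modules,
$\langle\ph\circ f,w\rangle=\langle\ph,f(w)\rangle$.
\item If $X=U\otimes W$ with $U$ or $W$ projective, the map
$u\otimes w\mapsto w\otimes a^{-1}u$ sends $X^\al$ onto
$(W\otimes U^{[-2]})^\al$ and preserves the pairing with \eqref{e:cyclic}.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We need that multiplication by $\La$ is an isomorphism
$X/(\ker\eps)X\to X^\al$. This holds for $X=R$, since both spaces are
one-dimensional, and so for all summands of free modules. Naturality is clear.

(2) By \eqref{e:radford}, the map sends $\La(u\otimes w)$ to
$\La''w\otimes a^{-1}\La'u=\La'w\otimes S^{-2}(\La'')u$, which is
$\La(w\otimes u)$ computed in $W\otimes U^{[-2]}$.
\end{proof}

\subsection{Adjoining a pivotal element}
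Let $\Rh=\bigoplus_{d\in\ZZ}Rt^d$ be the Hopf algebra obtained by adjoining a
grouplike element $t$ with $trt^{-1}=S^2(r)$. Elements of $Rt^d$ have
\emph{degree} $d$. Put
$$
\ov x=t^{-1}S(x).
$$
This is an involution which exchanges degrees $d$ and $-1-d$, reverses the
coproduct, and satisfies $\ov{r\ov x}=xS(r)$.

We let $x=rt^d$ act as the linear map $X^{[2d]}\to X$ whose underlying
endomorphism is the action of $r$ on $X$. Products in $\Rh$ then act as
compositions. For dual bases $u_j,u^j$, put
$$
\rho_X(x)=\sum_j xu_j\otimes u^j\in X\otimes X^{[2d+1]}.
$$
The following properties are immediate from the definitions.
\begin{enumerate}
\item[(P1)] $\rho_X(rxS(s))=(r\otimes s)\rho_X(x)$ for $r,s\in R$.
\item[(P2)] $\rho_{X^{[2d+1]}}(\ov x)$ is $\rho_X(x)$ with its factors exchanged.
\item[(P3)] For a morphism $f\colon X\to W$,
$(f\otimes\id)\rho_X(x)=(\id\otimes f^*)\rho_W(x)$.
\item[(P4)] $\rho_{X\otimes W}(x)$ is obtained by inserting $\rho_W(x'')$ between
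the two factors of $\rho_X(x')$.
\item[(P5)] Applying evaluation to the middle factors of
$\rho_X(x)\otimes\rho_{X^{[2d]}}(\tilde x)$ gives $\rho_X(x\tilde x)$.
\end{enumerate}
Moreover $\rho_X(t^d)$ is the canonical element, and $\rho_X$ is injective on
$Rt^d$ if $X$ is a nonzero free module.

\subsection{Yetter--Drinfeld modules}
A \emph{Yetter--Drinfeld module of degree $d$} is an $R$-module $Y$ with an
$\Rh$-coaction $y\mapsto y_{-1}\otimes y_0\in Rt^d\otimes Y$ such that
\begin{equation}\label{e:YD}
(ry)_{-1}\otimes(ry)_0=r'y_{-1}S(r''')\otimes r''y_0 .
\end{equation}
They form a category $\YD_d$, a twisted Drinfeld center of $\Rep R$ (compare
\cite{FSS,KST}). In particular $\YD_0$ is the category of modules over the
Drinfeld double $D(R)$ \cite{Kas}. By \eqref{e:YD} and (P1), the map
\begin{equation}\label{e:rhoY}
\rho_X\colon Y\to X\otimes Y\otimes X^{[2d+1]},\qquad
y\mapsto\sum_j y_{-1}u_j\otimes y_0\otimes u^j
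\end{equation}
is $R$-linear.

Tensor products are formed as usual, and degrees add. We give $Y^{[2m]}$ the
coaction $t^{-m}y_{-1}t^m\otimes y_0$. We give $Y^{[-1]}$ the coaction determined
by $f_{-1}f_0(y)=S(y_{-1})f(y_0)$, which makes it a dual object of $Y$. For $Z$ of
degree $0$ and $Y$ of any degree there are natural isomorphisms
\begin{equation}\label{e:braid}
Z\otimes Y\cong Y\otimes Z,\qquad Z^{[2]}\cong Z.
\end{equation}
The first is $z\otimes y\mapsto z_{-1}y\otimes z_0$. The second is the Drinfeld
isomorphism with the double dual in the braided category $\YD_0$.

The left regular module $R$ with coaction $x\mapsto x't^{-2}S(x''')\otimes x''$
has degree $-2$. By \eqref{e:radford},
$$
\La't^{-2}S(\La''')\otimes\La''
=at^{-2}S^2(\La''')S(\La'')\otimes\La'=at^{-2}\otimes\La .
$$
So $I=\kk\La$ is a one-dimensional object of $\YD_{-2}$, with action $\al$ and
coaction $at^{-2}$. A one-dimensional object of degree $-1$ need not exist; it is
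the same thing as a pair in involution.

\section{Kitaev's Model}
\subsection{Surfaces and sites}\label{s:surfaces}
Let $\Si$ be a closed connected oriented surface of genus $g$ with marked points
$z_1,\dots,z_n$, and let $\xi$ be a vector field with no zeros elsewhere. Let
$\iota_i$ be the index of $\xi$ at $z_i$, possibly $0$; thus
$\sum\iota_i=2-2g$. Using an auxiliary metric, we describe tangent directions by
their angle from $\xi$, measured counterclockwise. A \emph{lift} of a smooth arc
is a continuous real function $\theta$ on it giving the angle of a tangent
direction. Two lifts differ by a multiple of $\pi$, and each lift orients the arc.

At each $z_i$ we fix a short arc ending at $z_i$, a lift of it pointing towards
$z_i$, and a \emph{label} $Y_i\in\YD_{-\iota_i}$. To the lift which is smaller by
$2\pi m$ we attach $Y_i^{[2m]}$. We write $\YY=(Y_1,\dots,Y_n)$.

Let $\De$ be a cell decomposition of $\Si$ with at least one edge, such that the
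marked points lie inside plaquettes (2-cells). Loops and multiple edges are
allowed. Each $z_i$ is joined to a vertex by a \emph{leg} inside its plaquette,
ending with the short arc; different legs meet at most at vertices. A leg is what
\cite{BK} calls a site, but here any number of legs may share a vertex or a
plaquette. We count legs among the half-edges at a vertex, and call the sector
between two consecutive half-edges a \emph{corner}.

\subsection{Crude state space}
At each vertex choose one corner, the \emph{cilium}. Number the half-edges
counterclockwise from it, and choose outgoing lifts
$\theta_1<\dots<\theta_m<\theta_1+2\pi$ for them. For an oriented edge $e$,
continue the chosen lift from the source to the target. There it exceeds the lift
chosen at the target by $(2d(e)+1)\pi$ for an integer $d(e)$, and the opposite
edge has $d(\ov e)=-1-d(e)$. From now on $Y_i$ denotes the label for the lift
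continued from the vertex along the leg. Define
$$
\HH=\bigotimes_e Rt^{d(e)}\otimes\bigotimes_i Y_i .
$$
Here each edge is taken with one orientation, and a state $x$ on $e$ is
identified with the state $\ov x$ on $\ov e$.

\subsection{Vertex and plaquette operators}
For a vertex $v$ and $r\in R$, the operator $A_v^r$ acts by $r^{(j)}$ on the
$j$-th half-edge at $v$. On an edge oriented away from $v$ this is left
multiplication, so on an edge oriented towards $v$ it is
$x\mapsto xS(r^{(j)})$. On a leg it is the action on $Y_i$.

For a plaquette $p$, choose a corner of $p$ and travel once around $p$ from this
corner, keeping $p$ on the right. On the way, record elements of $\Rh$:
\begin{itemize}
\item along an edge with state $x$ for the direction of travel, record $x'$ and
leave $x''$ on the edge;
\item when passing a leg with state $y$, record $y_{-1}$ and leave $y_0$;
\item when passing a cilium, record $a^{-1}t$ (first of all, if the starting
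corner is a cilium).
\end{itemize}
If an edge is traversed twice, the two operations commute by coassociativity.
Multiplying the recorded elements from left to right gives a map
$\de_p\colon\HH\to\Rh\otimes\HH$.

\subsection{The protected space}
\begin{definition}\label{d:protected}
The \emph{protected space} $\M=\M(\Si,\De,\YY)$ consists of all $\psi\in\HH$ with
\begin{align}
A_v^r\psi&=\al(r)\psi&&\text{for all vertices $v$ and all }r\in R,\label{e:vertex}\\
\de_p\psi&=t^{-1}\otimes\psi&&\text{for all plaquettes }p.\label{e:plaquette}
\end{align}
\end{definition}

Each condition involves only the edges and legs of one vertex or plaquette. Over
$\mathbb C$, choose Hermitian inner products on the tensor factors, and let
$A_v$, $B_p$ be the orthogonal projections onto the solutions of the individual
conditions. Then $\M$ is the kernel of the local nonnegative Hamiltonian
$\sum_v(1-A_v)+\sum_p(1-B_p)$.

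\begin{example}\label{x:pivotal}
Let $R$ be \emph{pivotal}: $S^2(r)=\varpi r\varpi^{-1}$ for a grouplike
$\varpi\in R$. Then $\varpi t^{-1}$ is central in $\Rh$, and is the coaction of a
one-dimensional $P\in\YD_{-1}$ with trivial action. Take
$Y_i=P^{\iota_i}\otimes Z_i$ with $Z_i\in\YD_0$. The Hopf algebra map
$\Rh\to R$, $t\mapsto\varpi$, is bijective in each degree, and $\de_p$ has degree
$-1$ (see the proof of Lemma~\ref{l:center}). We may therefore put $t=\varpi$
throughout. The edges then carry $R$, the legs carry the $Z_i$, and $\xi$
disappears from the definition. If all $Z_i$ are trivial, we call $\M$ the
\emph{ground space} $K_R(\Si,\De)$.

If $R$ is semisimple over $\mathbb C$, we can take $\varpi=a=1$ and $\al=\eps$.
Our conditions then say that $\psi$ is fixed by the Haar integrals of $R$ and
$R^*$, which is the description of the protected space in \cite[Section 5.2]{BK}.
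\end{example}

\section{Stringnet model}\label{s:stringnet}
We now describe admissible stringnets on $(\Si,\xi)$. Apart from the marked
points, this is the construction of \cite{CGP,KST,HSS} written in terms of lifts.

A \emph{colored graph} is a finite graph $\Ga$ smoothly embedded in $\Si$, with
distinct tangent directions at each vertex and no circles free of vertices,
together with the following data.
\begin{itemize}
\item Each lift $\theta$ of an edge carries an $R$-module $X(\theta)$, with
$X(\theta-\pi)=X(\theta)^{[1]}$.
\item A vertex with outgoing lifts $\theta_1<\dots<\theta_m<\theta_1+2\pi$
carries an invariant functional on $X(\theta_1)\dotimes X(\theta_m)$. By
\eqref{e:cyclic}, this notion does not depend on the choice of lifts.
\item Each $z_i$ is an uncolored univalent vertex. Its edge ends with the short
arc and is colored by $Y_i$.
\end{itemize}
An edge is \emph{projective} if its colors are, and $\Ga$ is \emph{admissible} if
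it has a projective edge. Coloring vertices by functionals is the mirror image of
the convention of \cite{BK}, where they are colored by vectors.

Let $B$ be a disk without marked points whose boundary is transverse to $\Ga$.
Contracting the vertex colors along the edges gives the \emph{evaluation} of
$\Ga$ in $B$. It is an invariant functional on the tensor product of the colors
at $\partial B$, for the outward lifts obtained by continuing the outward normal
counterclockwise along $\partial B$. This is the usual graphical calculus of the
rigid category $\Rep R$ \cite{JS,KST}. As in \eqref{e:cyclic}, the starting point
on $\partial B$ does not matter.

Draw the edge ending at $z_i$ as pointing north, with lift $\theta$ and color $Y$
of degree $d=-\iota_i$. Continue $\theta$ to the east and west of $z_i$ through
the south. Suppose that another edge passes from east to west just north of
$z_i$, with color $X$ for the lift $\theta+\pi/2$ in the east. Since $\xi$ has
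index $\iota_i$, its color for the lift $\theta+\pi/2$ in the west is $X^{[2d]}$.
\emph{Sliding it across $z_i$} means letting it pass south of $z_i$ instead,
where it meets the $Y$-edge in a four-valent vertex colored by
\begin{equation}\label{e:crossing}
X^{[1]}\otimes Y\otimes X^{[2d]}\otimes Y^{[-1]}\to\kk,\qquad
f\otimes y\otimes u\otimes\eta\mapsto f(y_{-1}u)\,\eta(y_0).
\end{equation}
The factors are listed in the order east, north, west, south. This functional is
invariant because \eqref{e:rhoY} is $R$-linear, and it is unchanged if $\theta$
is changed by $2\pi$.

\begin{definition}\label{d:stringnet}
The \emph{stringnet space} $\Hs(\Si,\xi,\YY)$ is the span of admissible colored
graphs modulo the following relations.
\begin{enumerate}
\item[(R1)] Isotopy, fixed near the marked points.
\item[(R2)] $\sum c_j\Ga_j=0$ whenever the $\Ga_j$ agree outside a disk $B$ as
above, their common part there includes a piece of a projective edge, and the
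same combination of their evaluations in $B$ vanishes.
\item[(R3)] Sliding an edge across a marked point.
\end{enumerate}
\end{definition}

\section{The main theorem}\label{s:main}
\subsection{Statement of the main theorem}
\begin{theorem}\label{t:main}
Let $R$ be a finite-dimensional Hopf algebra over any field, and let
$\Si,\xi,\YY,\De$ be as in Section~\ref{s:surfaces}. Then formula \eqref{e:F}
below defines an isomorphism
$$
\M(\Si,\De,\YY)\cong\Hs(\Si,\xi,\YY)^*,
$$
functorial in the labels and compatible with orientation-preserving
diffeomorphisms.
\end{theorem}

\begin{corollary}\label{c:invariance}
Up to canonical isomorphism, $\M$ does not depend on the cell decomposition, the
legs, the cilia, the lifts at the vertices or the starting corners.
\end{corollary}

We first pair states with graphs that meet $\De$ in sufficiently many projective
edges, and then extend the pairing to all admissible graphs.

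\subsection{Pairing states with graphs}
Choose a center in each plaquette, distinct from the marked points. Draw the
edges of the dual decomposition, and prolong each leg by a \emph{cut} from $z_i$
to the center of its plaquette. Dual edges and cuts will be called \emph{walls}.
Cutting $\Si$ along the walls gives one disk $C_v$ for each vertex $v$. The
sectors between the walls at the center of $p$ correspond to the corners of $p$.

A colored graph $\Ga$ is \emph{generic} if it avoids the centers and meets the
walls transversally, away from its colored vertices. It is \emph{good} if, in
addition, every $C_v$ has a dual edge on its boundary which is crossed by a
projective edge of $\Ga$.

Let $\Ga$ be generic. Reading $\partial C_v$ counterclockwise from the cilium,
with the lifts chosen at $v$, we get a module $X_v$ with one factor for each
half-edge. For an outgoing edge $e$ this factor is the tensor product $X_e$ of
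the colors crossing the dual edge. For a leg it is
$W_i\otimes Y_i\otimes W_i^{[1-2\iota_i]}$, where $W_i$ is the tensor product of
the colors crossing the cut, listed from the center towards $z_i$. By the
definition of $d(e)$, we have $X_{\ov e}=X_e^{[2d(e)+1]}$. Hence we can form
$$
\rho_\Ga=\bigotimes_e\rho_{X_e}\otimes\bigotimes_i\rho_{W_i}\colon
\HH\to\bigotimes_vX_v .
$$
By (P2) this map does not depend on the orientations of the edges. By (P1) and
\eqref{e:rhoY}, it intertwines $A_v^r$ with the action of $r$ on $X_v$.

Suppose that $\Ga$ is good and that $\psi$ satisfies \eqref{e:vertex}. Then every
$X_v$ is projective and $\rho_\Ga\psi\in\bigotimes X_v^\al$. Let $\ph_v$ be the
evaluation of $\Ga$ in $C_v$. Using Lemma~\ref{l:pairing} at each vertex, define
\begin{equation}\label{e:F}
F_\psi(\Ga)=\Big\langle\bigotimes_v\ph_v,\ \rho_\Ga\psi\Big\rangle .
\end{equation}

In the next two lemmas, $\psi$ satisfies \eqref{e:vertex}, and each modification
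takes place in a disk such that the graph is good on account of crossings outside
that disk.

\begin{lemma}\label{l:moves}
$F_\psi$ respects relations \textup{(R2)} inside any $C_v$. It is unchanged when a
vertex or a turning point of $\Ga$ passes through a wall, and under
\textup{(R3)}.
\end{lemma}
\begin{proof}
The first claim holds because \eqref{e:F} is linear in $\ph_v$. A vertex or
turning point next to a wall defines a morphism $f$ between the modules crossing
the wall before and after the move. In one position it changes the evaluation by
composition with $f$ on one side of the wall. In the other it changes the
evaluation by composition with $f^*$ on the other side. The two values agree by
(P3) and the naturality in Lemma~\ref{l:pairing}.

For (R3), the edge $X$ passing north of $z_i$ is the last one to cross the cut,
so the cut carries $W\otimes X$ before the move and $W$ after it. By
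\eqref{e:crossing}, the move composes $\ph_v$ with the morphism
$\rho_X\colon Y_i\to X\otimes Y_i\otimes X^{[1-2\iota_i]}$. By (P4) and
coassociativity, $\rho_{W\otimes X}=(\id\otimes\rho_X\otimes\id)\rho_W$ on $Y_i$.
Naturality of the pairing again gives the claim.
\end{proof}

\begin{lemma}\label{l:center}
$F_\psi$ is unchanged whenever an edge passes through the center of $p$ if and
only if $\de_p\psi=t^{-1}\otimes\psi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:moves}, we may first move the edge around the center, so it
suffices to compare the following two graphs. In $\Ga$, the edge approaches the
center in the sector of the starting corner and turns back. In $\Ga'$, it goes
clockwise around the center instead, crossing each wall that ends there.

Each corner of $p$ contributes two new factors to the modules $X_v$ of $\Ga'$:
one where the edge enters the sector, and one where it leaves. They are adjacent,
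in this order, unless the corner is a cilium. In that case they are the last and
the first factor of $X_v$. We then move the first factor to the end, which by
Lemma~\ref{l:pairing}(2) preserves \eqref{e:F} provided that we act on this factor
by $a^{-1}t$.

By (P4), $\rho_{\Ga'}\psi$ is obtained from $\rho_\Ga$ of the state left behind
by $\de_p$, by inserting $\rho(x')$ for each edge traversed and $\rho(y_{-1})$ for
each leg passed. At each corner other than the starting one, $\Ga'$ joins the two
new factors by an arc, whose evaluation is the evaluation pairing. By naturality
we may apply these pairings to the vector instead. By (P5), they multiply the
inserted elements and the factors $a^{-1}t$ in the order used to define $\de_p$.

Let $X$ be the color of the leaving factor at the starting corner, after the
reordering. In $\Ga$ the two strands at this corner are joined to each other,
which inserts the canonical element. So the entering factor is $X^{[-1]}$. Thus
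the degrees of the recorded elements add up to $-1$, and the inserted canonical
element is $\rho_X(t^{-1})$. Let $\ph_v^\circ$ be the evaluations of $\Ga$ with
these two strands left unjoined. We have shown that
$$
F_\psi(\Ga')-F_\psi(\Ga)=\Big\langle\bigotimes_v\ph_v^\circ,\
(\rho_X\otimes\rho_\Ga)(\de_p\psi-t^{-1}\otimes\psi)\Big\rangle .
$$
The vector on the right is an $\al$-eigenvector at every vertex, since both of
its terms are images of such vectors under $R$-linear maps.

This proves sufficiency. For necessity, let $\Ga$ consist of the edges and legs of
$\De$ and the additional edge, all edges being colored by free modules of rank
one. The $\ph_v^\circ$ can then be arbitrary invariant functionals. The pairing
is perfect and $\rho_X\otimes\rho_\Ga$ is injective, so
$\de_p\psi=t^{-1}\otimes\psi$.
\end{proof}

\subsection{Tails}
Let $\Ga$ be admissible and generic. Take finitely many embedded arcs in general
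position, avoiding the marked points, each starting on a projective edge of $\Ga$
and having a free end. Color each arc by $R$, for a lift pointing towards its
start, and color its free end by $\eps$. The starting points and the crossings are
new vertices. We call the arcs \emph{tails} if these vertices are colored so that
each tail can be \emph{retracted}. This means that a new vertex followed by the
free end of a tail has the same evaluation as the picture in which that tail stops
before the vertex (or is absent, if the vertex is its starting point). At a
crossing of two tails this is required for both.

\begin{lemma}\label{l:tails}
Any such arcs can be made into tails, and adding tails does not change the class
of $\Ga$ in $\Hs$. If $\psi$ satisfies \eqref{e:vertex}, all families of tails
which cross every dual edge give the same value of $F_\psi$. If $\Ga$ is good,
this value is $F_\psi(\Ga)$.
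\end{lemma}
\begin{proof}
At a new vertex, the outgoing part of a tail has color $Q=R^{[m]}$ with $m$ odd,
and closing it by a free end amounts to inserting the invariant vector
$\eps\in Q$. So retractability prescribes the color of the vertex on the submodule
$W\otimes\kk\eps\subset W\otimes Q$, where $W$ is the product of the other colors.
At a crossing of two tails, it prescribes the color on
$$
W\otimes(\kk\eps\otimes Q_2+Q_1\otimes\kk\eps)\subset W\otimes Q_1\otimes Q_2,
$$
where $W$ is the product of the two incoming colors. The two prescriptions agree
on the intersection $W\otimes\kk\eps\otimes\kk\eps$, where both equal
$\eps\otimes\eps$. In each case $W$ is projective. The submodule is therefore
injective, hence a direct summand, and the prescribed invariant functional
extends. Each step of a retraction is a relation (R1) or (R2).

Given two families, put them in general position and add both to $\Ga$, coloring
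their mutual crossings as above. Either family can now be retracted by the moves
of Lemma~\ref{l:moves}, while the other keeps the graph good. So the two families
give the same value. If $\Ga$ is good, all tails can be retracted in this way.
\end{proof}

\subsection{Proof of the main theorem}
Let $\psi\in\M$. For an admissible generic graph $\Ga$, define $F_\psi(\Ga)$ by
first adding tails which cross every dual edge. By Lemma~\ref{l:tails} this is
well defined and extends \eqref{e:F}.

An isotopy in general position between generic graphs consists of isotopies
through generic graphs, which do not change $F_\psi$, and finitely many events in
which a vertex or turning point passes through a wall, or an edge passes through a
center. Each event takes place in an arbitrarily small disk, and the tails can be
chosen to avoid this disk. Lemmas~\ref{l:moves} and \ref{l:center} show that
$F_\psi$ respects (R1). The same argument applies to (R3). For (R2), we use an
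isotopy to move $B$ into some $C_v$, and grow the tails outside $B$ from the
projective edge that is available there. Thus $F_\psi$ is a functional on
$\Hs=\Hs(\Si,\xi,\YY)$.

Conversely, let $F\in(\Hs)^*$. A \emph{lattice graph} consists of the edges and
legs of $\De$, with projective colors $X=(X_e)$ and arbitrary vertex colors
$\ph_v$. On such graphs $F$ is multilinear in the $\ph_v$. By
Lemma~\ref{l:pairing} it equals $\langle\bigotimes\ph_v,w_X\rangle$ for a unique
$$
w_X\in\bigotimes_vX_v^\al\subset\bigotimes_e\End_\kk(X_e)\otimes\bigotimes_iY_i .
$$
A bivalent vertex on $e$, colored by a morphism of projective modules, can be
absorbed into either end of $e$. Since the pairing is perfect and natural, it
follows that $w_X$ is natural in each $X_e$. Natural endomorphisms of the
forgetful functor on projective modules are given by elements of $R$. Hence there
is a unique $\psi\in\HH$ with $w_X=\rho_\Ga\psi$ for all lattice graphs $\Ga$.
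Taking all $X_e=R$, so that $\rho_\Ga$ is injective, we see that $\psi$ satisfies
\eqref{e:vertex}.

Now let $\Ga$ be a generic graph in which every dual edge is crossed by a
projective edge. Clear the cuts by (R3). Fuse the strands crossing each dual edge
into one strand, colored by their tensor product. Then replace the part of $\Ga$
in each $C_v$ by a single vertex. These steps change neither $F$ nor $F_\psi$, and
the result is isotopic, through generic graphs, to a lattice graph. So
$F(\Ga)=F_\psi(\Ga)$, and by Lemma~\ref{l:tails} the same holds for all
admissible generic graphs. Since $F$ is invariant under isotopy,
Lemma~\ref{l:center} shows that $\psi$ satisfies \eqref{e:plaquette}.

We have proved that each $F$ is $F_\psi$ for a unique $\psi\in\M$. Functoriality
and compatibility with diffeomorphisms are visible from \eqref{e:F}. \qed

\section{Comparison with Turaev--Viro and Lyubashenko theories}
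\subsection{Pivotal Hopf algebras}
Let $R$ be pivotal, and let $\Sk(\Si)$ be the admissible skein module
\cite{CGP} of the pivotal category $\Rep R$ and its ideal of projective objects.
It is spanned by admissible graphs on the oriented surface $\Si$, modulo isotopy
and relations (R2) for the pivotal graphical calculus. We keep the orientation
convention of Section~\ref{s:stringnet}.

\begin{corollary}\label{c:pivotal}
For every finite-dimensional pivotal Hopf algebra $R$ there is a canonical
isomorphism $K_R(\Si,\De)\cong\Sk(\Si)^*$, compatible with orientation-preserving
diffeomorphisms.
\end{corollary}
\begin{proof}
Choose $\xi$ with finitely many zeros and take $Y_i=P^{\iota_i}$, as in
Example~\ref{x:pivotal}. The pivotal isomorphism $X^{[2d]}\to X$ is the action of
$\varpi^{-d}t^d$. These isomorphisms identify the colors of all lifts giving the
same orientation of an edge. They turn \eqref{e:cyclic} into the usual rotation of
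a vertex, and our colored graphs and evaluations into those of the pivotal
calculus.

The edge ending at $z_i$ has trivial color and may be erased. The coaction of
$P^{\iota_i}$ is $\varpi^{-d}t^d$ with $d=-\iota_i$, so \eqref{e:crossing} becomes
an identity vertex, and (R3) says that edges pass freely through $z_i$. Hence
$\Hs(\Si,\xi,\YY)=\Sk(\Si)$, and Theorem~\ref{t:main} applies. Under these
identifications $\rho_X(rt^d)$ becomes $\rho_X(r\varpi^d)$, so \eqref{e:F} no
longer involves $\xi$.
\end{proof}

Let $\kk$ be algebraically closed and $R$ spherical, that is, $\al=\eps$ and
$a=\varpi^2$. By \cite{CGPV}, the spaces $\Sk(\Si)$ are the state spaces of a
non-compact $(2+1)$-dimensional TQFT, which is Turaev--Viro theory when $R$ is
semisimple over $\mathbb C$. Thus Kitaev's ground space is dual to the
non-semisimple Turaev--Viro space. By \cite{MSWY} (see \cite{RST} for the
comparison of definitions), the resulting action of the mapping class group on
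$K_R(\Si,\De)^*$ is that of Lyubashenko's modular functor for the Drinfeld center
of $\Rep R$.

\subsection{Lemma on handles}
We return to an arbitrary $R$. Let
$\LL=\int^{Z\in\YD_0}Z\otimes Z^{[-1]}$ be Lyubashenko's coend, that is, the
coadjoint representation of $D(R)$. For $l,k\in\ZZ$, give
$L_{l,k}=Rt^l\otimes Rt^k$ the action and coaction
$$
r(x\otimes w)=r^{(1)}xS(r^{(3)})\otimes r^{(2)}wS(r^{(4)}),\qquad
x\otimes w\mapsto x'\,\ov{w'''}\;\ov{x'''}\,w'\otimes x''\otimes w''.
$$

\begin{lemma}\label{l:handle}
$L_{l,k}$ is an object of $\YD_{-2}$, isomorphic to
$\int^{Z\in\YD_l}Z\otimes(I\otimes Z^{[-1]})^{[2k]}$. If $\YD_l$ contains a
one-dimensional object, in particular if $l$ is even, then
$L_{l,k}\cong I\otimes\LL$.
\end{lemma}
\begin{proof}
The action and coaction are obtained by combining, as in a tensor product, the
following two structures on the same space:
\begin{align*}
&(1)&&r'xS(r''')\otimes r''w,&&x'\otimes(x''\otimes w);\\
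&(2)&&x\otimes wS(r),&&\ov{w'''}\;\ov{x''}\,w'\otimes(x'\otimes w'').
\end{align*}
Multiplying $w$ on the right by $t^k$ leaves (1) unchanged and twists (2) by
$[2k]$. So for the first claim we may take $k=0$. For $Z\in\YD_l$, $z\in Z$ and
$f\in Z^*$, put
$$
\omega_f(z)=S(\La')f(\La''z),\qquad
\Phi_Z(z\otimes f)=z_{-1}\otimes\omega_f(z_0)\in L_{l,0}.
$$
By \eqref{e:slide}, $\omega_f$ is $R$-linear. The map $f\mapsto\omega_f$ is
injective because $\La'\otimes\La''$ is nondegenerate. It is then a bijection
$Z^*\to\Hom_R(Z,R)$, since $R$ is Frobenius. Structure (1) is an object $N$ of
$\YD_l$, and composition with $\eps\otimes\id$ identifies $\Hom_{\YD}(Z,N)$ with
$\Hom_R(Z,R)$. So the maps $\Phi_Z(-\otimes f)$ are exactly the morphisms
$Z\to N$. By the Yoneda lemma, the $\Phi_Z$ exhibit the vector space $L_{l,0}$ as
$\int^ZZ\otimes Z^*$.

It remains to see that $\Phi_Z(z\otimes-)$ is a morphism from
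$I\otimes Z^{[-1]}$ to structure (2). By \eqref{e:slide},
$$
\omega_f(z)S(r)=\al(r')S(\La')f(S^{-1}(r'')\La''z),
$$
so it is $R$-linear. For the coaction, write $\omega=\omega_f(z_0)$. Using
\eqref{e:radford} and then \eqref{e:YD}, we get
\begin{align*}
\ov{\omega'''}\;\ov{z_{-1}}\,\omega'\otimes\omega''
&=\La^{(1)}t^{-2}S(z_{-1})S(\La^{(3)})\otimes S(\La^{(2)})f(\La^{(4)}z_0)\\
&=at^{-2}S^2(\La^{(4)})S(z_{-1})S(\La^{(2)})\otimes S(\La^{(1)})f(\La^{(3)}z_0)\\
&=at^{-2}S\big((\La''z)_{-1}\big)\otimes S(\La')f\big((\La''z)_0\big)\\
&=at^{-2}f_{-1}\otimes\omega_{f_0}(z).
\end{align*}
Applied to the second factor of $z_{-1}\otimes z_0$, this is the required
compatibility. Thus the $\Phi_Z$ respect the combined action and coaction. They
are jointly surjective, and the first claim follows.

Let $J\in\YD_l$ be one-dimensional; for even $l$ we can take $J=I^{-l/2}$. Then
$Z_0\mapsto J\otimes Z_0$ is an equivalence $\YD_0\to\YD_l$. One-dimensional
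objects are fixed by $[2]$, and they commute with $I$ by the remark following
\eqref{e:radford}. Hence \eqref{e:braid} gives, naturally in both occurrences of
$Z_0$,
$$
J\otimes Z_0\otimes(I\otimes Z_0^{[-1]}\otimes J^{-1})^{[2k]}
\cong I\otimes Z_0\otimes Z_0^{[-1]}.
$$
Taking coends proves the second claim.
\end{proof}

\subsection{Computation of the protected space}
Suppose that all indices $\iota_i$ are even. By \cite{Jo}, there is a quadratic
form $q$ on $H_1(\Si;\ZZ/2)$ whose value on a simple closed curve is one plus its
winding number relative to $\xi$, modulo $2$. We call $\xi$ \emph{even} if $q$ has
Arf invariant $0$. Every surface has an even vector field with at most one zero,
since on the punctured surface the winding numbers of $2g$ standard loops can be
prescribed freely. The next theorem therefore applies to every $R$ and every
$\Si$.

\begin{theorem}\label{t:blocks}
Let $Z_1,\dots,Z_n$ be $D(R)$-modules, and let $\De$ be arbitrary.
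\begin{enumerate}
\item If $\xi$ is even and $Y_i=I^{\iota_i/2}\otimes Z_i$, then
$$
\M\cong\Hom_{D(R)}(\one,Z_1\dotimes Z_n\otimes\LL^{\otimes g}).
$$
\item If there is a one-dimensional $P\in\YD_{-1}$ and
$Y_i=P^{\iota_i}\otimes Z_i$, then for every $\xi$,
$$
\M\cong\Hom_{D(R)}\big(\one,Z_1\dotimes Z_n\otimes\LL^{\otimes g}
\otimes(I\otimes P^{-2})^{g-1}\big).
$$
\end{enumerate}
Both isomorphisms are natural in the $Z_i$.
\end{theorem}

For example, if all $Z_i$ in part (1) are trivial, $\M$ is one-dimensional on the
sphere. On the torus it has the dimension of the center of $D(R)$.

\begin{proof}
By Corollary~\ref{c:invariance} we may choose $\De$. For $g\ge1$ take one vertex
and one plaquette. Starting from the cilium, let the half-edges be the $n$ legs,
followed by $e_j,f_j,\ov{e_j},\ov{f_j}$ for $j=1,\dots,g$. Start the plaquette at
the cilium. After passing the legs, its boundary traverses
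$e_j,\ov{f_j},\ov{e_j},f_j$ for each $j$ in turn. So $\HH$, with the vertex action
and with the coaction $\de_p$ stripped of its first factor $a^{-1}t$, is the
tensor product of the $Y_i$ and the modules $L_{d(e_j),d(f_j)}$. The conditions
defining $\M$ say that $\psi$ has action $\al$ and coaction $at^{-2}$. Hence, for
any $\xi$ and any labels,
\begin{equation}\label{e:general}
\M\cong\Hom_{\YD}\Big(I,\ Y_1\dotimes Y_n\otimes
\bigotimes_{j=1}^gL_{d(e_j),d(f_j)}\Big).
\end{equation}
For $g=0$ take one vertex, the legs, and a loop bounding an empty plaquette. The
condition at this plaquette forces the state of the loop to be a multiple of
$t^{-1}$, or of $1$ for the opposite orientation. Such a state affects neither of
the other two conditions, and \eqref{e:general} holds again.

The loop $e_j$ leaves the vertex with some lift $\theta$ and returns with lift
$\theta'+(2d(e_j)+1)\pi$, where $0<\theta'-\theta<2\pi$. Smoothing it at the
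vertex changes the angle by less than $\pi$, so its winding number is
$d(e_j)+1$. In case (1) it follows that $q(e_j)\equiv d(e_j)\pmod 2$. Since $q$
has Arf invariant $0$, there is a symplectic basis whose first $g$ vectors have
$q=0$. The mapping class group maps onto $Sp(2g,\ZZ/2)$, so we can choose the
loops with all $d(e_j)$ even. In case (2), every $\YD_l$ has a one-dimensional
object.

In both cases Lemma~\ref{l:handle} replaces each handle in \eqref{e:general} by
$I\otimes\LL$. By \eqref{e:braid}, the labels are unchanged up to natural
isomorphism when their lifts change, and all one-dimensional factors can be
collected together. The formulas now follow from $\sum\iota_i=2-2g$.
\end{proof}

\begin{remark}
If $R$ has no pair in involution and $\xi$ is not even, $\M$ is still computed by
\eqref{e:general} and the coend in Lemma~\ref{l:handle}. We have not determined
when the formula of part (1) remains valid for Arf invariant $1$.
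\end{remark}

\section{Topological protection}
Finally we show that the protected space deserves its name. Let $D\subset\Si$ be
an embedded closed disk without marked points which is the union of the dual
cells of a set $V_0$ of vertices. Let $E_0$ be the set of edges with both ends in
$V_0$. Write $\HH=\HH_0\otimes\HH_1$, where $\HH_0$ is the product of the factors
in $E_0$.

\begin{theorem}\label{t:protect}
There are a nonzero $\psi_0\in\HH_0$ and a linear map $T\colon\HH_1\to\M$ such
that $(\id\otimes T)\psi=\psi_0\otimes\psi$ for all $\psi\in\M$. Consequently, an
operator on $\HH_0$ which preserves $\M$ acts on $\M$ by a scalar.
\end{theorem}
\begin{proof}
We may assume $\M\ne0$. Choose a basis $\psi_k$ of $\M$, $k\ge1$. By
Theorem~\ref{t:main} there are linear combinations $\Ga_j$ of admissible graphs
with $F_{\psi_k}(\Ga_j)=\de_{jk}$. Push them off $D$ by isotopy, and add tails
outside $D$ which cross all dual edges not contained in $D$. Add one more tail,
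which enters $D$ through a fixed dual edge and ends there; let $Q$ be its color on
the inner side.

Inside $D$, grow further tails from this one across all dual edges of $E_0$, and
reduce the result to lattice form as in the proof of Theorem~\ref{t:main}. We do
this in the same way for all the graphs. The edges of $E_0$ acquire nonzero free
colors $X_e$, and
$$
\bigotimes_{v\in V_0}X_v=\bigotimes_{e\in E_0}\End_\kk(X_e)\otimes Q .
$$
Now allow arbitrary colors $\ph=(\ph_v)_{v\in V_0}$ at the vertices in $D$. Since
$Q$ is free of rank one, $\Hom_R(Q,\kk)$ is one-dimensional. So the evaluation in
$D$ is $c(\ph)$ times that of the free end of the tail, for a multilinear form $c$
which does not depend on $j$. It is nonzero, since it equals $1$ on the original
colors. Let $w\in\bigotimes_{v\in V_0}X_v^\al$ be the nonzero vector with
$\langle\ph,w\rangle=c(\ph)$.

For $v\notin V_0$, extend the functional $\langle\ph_v,-\rangle$ linearly from
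$X_v^\al$ to $X_v$. Applying these functionals after $\rho_{\Ga_j}$ gives a map
of the form $\rho_0\otimes\pi_j$, where
$\rho_0=\bigotimes_{e\in E_0}\rho_{X_e}$ and $\pi_j\colon\HH_1\to Q$. For
$\psi\in\M$, the vector $(\rho_0\otimes\pi_j)\psi$ lies in
$\bigotimes_{v\in V_0}X_v^\al$, and by (R2) its pairing with $\ph$ is
$c(\ph)F_\psi(\Ga_j)$. Hence
$$
(\rho_0\otimes\pi_j)\psi_k=\de_{jk}w .
$$
Choose $\eta\in Q^*$ with $(\id\otimes\eta)w\neq0$. Since $\rho_0$ is injective,
$(\id\otimes\eta\pi_j)\psi_k=\de_{jk}\psi_0$ for a nonzero $\psi_0\in\HH_0$. The
map $T(u)=\sum_j\eta(\pi_ju)\psi_j$ has the required property.

If an operator $O$ on $\HH_0$ preserves $\M$, applying $\id\otimes T$ to $O\psi$
gives $O\psi_0\otimes\psi=\psi_0\otimes O\psi$ for all $\psi\in\M$. So $O$ is
scalar on $\M$.
\end{proof}

In the unitary semisimple case, stronger error correction properties are proved
in \cite{Cui,QW}. Our map $T$ is only linear, and we do not claim that it can be
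realized by a quantum channel.

\end{document}
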